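\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Uniqueness of Morrey extremals in convex domains:\\ a proof by sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When $\Omega\subset\R^n$ is a bounded domain and $p>n$, there is a largest constant $\lambda_p>0$ with
$$
\lambda_p\|u\|_\infty^p\le\int_\Omega|Du|^pdx
$$
on $W^{1,p}_0(\Omega)$. Hynd and Lindgren proved that if $\Omega$ is convex, the functions giving equality are multiples of one another. We give a short, elementary proof of their theorem. It consists of arranging finitely many dilates of two extremals in decreasing order at each point and applying the inequality to each resulting function. No regularity theory or convexity of level sets is needed, and the argument also applies to the fractional Morrey inequality.
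\end{abstract}

\section{Introduction}
Let $1\le n<p<\infty$, and let $\Omega$ be a bounded domain in $\R^n$. By Morrey's inequality, the number
$$
\lambda_p(\Omega):=\inf\left\{\frac{\int_\Omega|Du|^pdx}{\|u\|_\infty^p}: u\in W^{1,p}_0(\Omega),\ u\not\equiv0\right\}
$$
is positive. It is the best constant in the estimate
\begin{equation}\label{Morrey}
\lambda_p(\Omega)\|u\|_\infty^p\le\int_\Omega|Du|^pdx,\qquad u\in W^{1,p}_0(\Omega).
\end{equation}

\begin{defn*}
The {\it extremals} for $\Omega$ are the nonzero functions that turn \eqref{Morrey} into an equality.
\end{defn*}

Extremals can always be multiplied by nonzero constants. Hynd and Lindgren \cite{HL} showed that annuli, and even some star-shaped domains, have extremals that are not related in this way. They also showed that convexity rules this out. The purpose of this note is to give a simple proof of that result.

\begin{thm}[Hynd and Lindgren]\label{mainThm}
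Let $u$ and $v$ be extremals for a bounded, open, convex set $\Omega\subset\R^n$. Then $u/v$ is a constant function on $\Omega$.
\end{thm}

\noindent We also recover their corollary on the Green's function of the $p$-Laplacian $\Delta_pw:=\operatorname{div}(|Dw|^{p-2}Dw)$.

\begin{cor}\label{GreenCor}
Let $\Omega$ be as in Theorem \ref{mainThm}. For $y\in\Omega$, let $G(\cdot,y)\in W^{1,p}_0(\Omega)$ be the weak solution of $-\Delta_pw=\delta_y$. Then $y\mapsto G(y,y)$ has exactly one maximum point, and it is the point where the positive extremals are largest.
\end{cor}

The extremals for a ball are explicit, as shown by Talenti \cite{Talenti}, and the equation satisfied by extremals in general domains was found by Ercole and Pereira \cite{EP}. The only earlier proof of Theorem \ref{mainThm} that we know of is the one in \cite{HL}. It starts from Lewis's theorem \cite{Lewis}, which shows that an extremal is analytic away from its peak and has positively curved level sets. It then forms the Minkowski combination of two extremals, following Borell \cite{Borell} and Cardaliaguet and Tahraoui \cite{CT}. This combination is shown to be extremal with the help of the asymptotics of Kichenassamy and V\'eron \cite{KV} at the peak. Finally, the equality analysis of Colesanti and Salani \cite{CS} is applied to a PDE for the support functions of the level sets. Recent work on neighboring problems uses Minkowski combinations with viscosity solutions \cite{Akman}, or log-concavity of heat kernels with analyticity \cite{LW}.

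Our proof uses none of these tools. Given two positive extremals, we translate both peaks to the origin, dilate each function by the factors $1,\frac12,\dots,\frac1N$, and sort these $2N$ functions pointwise. Sorting preserves the total energy. By convexity, the $k$th largest function vanishes outside a copy of $\Omega$ scaled by $2/k$, so \eqref{Morrey} bounds its energy from below. These lower bounds account for almost all of the available energy. If the two peaks were at different points, the last functions in the list would be confined to smaller sets and would need more energy than is left.

Two older ideas lie behind this argument, although we use no theorem about either. One is Choquet's principle \cite{Choquet} that homogeneous submodular functionals should be convex, which was made precise by K\"onig \cite{Konig} and by Marinacci and Montrucchio \cite{MM}. The other is the radial averaging of Marcus \cite{Marcus} and of Bandle and Marcus \cite{BM}, in which level sets are averaged along rays in order to estimate Dirichlet integrals. Sorting dilates can be viewed as a discrete form of radial averaging.

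In Section \ref{Prelim}, we recall why extremals exist and have no zeros, and in Section \ref{Sorting}, we record how the energy behaves under sorting and dilation. Theorem \ref{mainThm} and Corollary \ref{GreenCor} are proved in Section \ref{Convex}. In Section \ref{Fractional}, we carry the argument over to fractional Sobolev spaces.

\section{Properties of extremals}\label{Prelim}
We write
$$
E(f):=\int_{\R^n}|Df|^pdx
$$
for the energy of $f\in W^{1,p}(\R^n)$, and we always take $f$ to be continuous. Then $W^{1,p}_0(\Omega)$ consists of those $f$ that vanish outside $\Omega$; indeed, such an $f$ is the limit of the functions $\operatorname{sgn}(f)(|f|-\epsilon)^+$, which have compact support in $\Omega$.

We quote only two textbook facts \cite[Chapter 7]{GT}. The first is that $W^{1,p}_0(\Omega)$ embeds compactly in $C(\overline\Omega)$. Together with the weak lower semicontinuity of $E$, it shows that every bounded domain has an extremal. The second is that if $f,g\in W^{1,p}(\R^n)$, then $\max\{f,g\}$ and $\min\{f,g\}$ belong to $W^{1,p}(\R^n)$, and almost everywhere their gradients are $Df$ and $Dg$ in some order. In particular,
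\begin{equation}\label{MaxMin}
E(\max\{f,g\})+E(\min\{f,g\})=E(f)+E(g).
\end{equation}

The next lemma is a known consequence of the strong minimum principle; see \cite{EP,HL}. For completeness, we prove it by the usual comparison with the extremal for a ball.

\begin{lem}\label{NoZeros}
An extremal for a bounded domain $\Omega$ has no zeros in $\Omega$.
\end{lem}
\begin{proof}
If $u$ is extremal then so is $|u|$, so we may assume $u\ge0$. As $\Omega$ is connected, it suffices to show that $u>0$ in a ball $B\subset\Omega$ whenever $u$ is positive at its center. Say $B=B_r(0)$, and set
$$
w(x):=u(0)\left(1-(|x|/r)^{\frac{p-n}{p-1}}\right)^+,\qquad \phi:=(w-u)^+.
$$
Both functions belong to $W^{1,p}_0(B)$, and $\phi(0)=0$. By \eqref{Morrey}, $E(\max\{u,w\})\ge E(u)$. So \eqref{MaxMin} gives
$$
E(w-\phi)=E(\min\{u,w\})\le E(w).
$$
On the other hand, $|Dw|^{p-2}Dw$ is a constant multiple of $x/|x|^n$ in $B$. By polar coordinates and density, there is a constant $c$ with $\int_B|Dw|^{p-2}Dw\cdot D\psi\,dx=c\,\psi(0)$ for all $\psi\in W^{1,p}_0(B)$. This integral vanishes for $\psi=\phi$, so the strict convexity of $|\cdot|^p$ gives $E(w-\phi)>E(w)$ unless $\phi\equiv0$. Hence $u\ge w>0$ in $B$.
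\end{proof}

\begin{cor}\label{Strict}
If $\Omega'\subset\Omega$ are bounded domains and $\lambda_p(\Omega')\le\lambda_p(\Omega)$, then $\Omega'=\Omega$.
\end{cor}
\begin{proof}
An extremal for $\Omega'$ is then an extremal for $\Omega$, and it vanishes on $\Omega\setminus\Omega'$.
\end{proof}

\section{Sorting and dilation}\label{Sorting}
To {\it sort} functions $f_1,\dots,f_M$ on $\R^n$ is to form the functions $g_1\ge\dots\ge g_M$, where $g_k(x)$ is the $k$th largest of the numbers $f_1(x),\dots,f_M(x)$, counted with repetition.

\begin{lem}\label{SortLem}
If $f_1,\dots,f_M\in W^{1,p}(\R^n)$, then $g_1,\dots,g_M\in W^{1,p}(\R^n)$ and
$$
\sum_{k=1}^ME(g_k)=\sum_{k=1}^ME(f_k).
$$
\end{lem}
\begin{proof}
By \eqref{MaxMin}, the total energy does not change when two neighbors in the list are replaced by their maximum and their minimum. A fixed finite sequence of such steps, as in bubble sort, puts every list of $M$ numbers in decreasing order.
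\end{proof}

Next, set $\alpha:=p-n>0$. A change of variables gives
\begin{equation}\label{Scaling}
E(f(z+t\,\cdot))=t^\alpha E(f),\qquad z\in\R^n,\ t>0.
\end{equation}
In particular, $\lambda_p(\Omega)$ does not change when $\Omega$ is translated.

\begin{lem}\label{DilateLem}
Let $K$ be a bounded domain, $t>0$, and $g\in W^{1,p}(\R^n)$ with $g(0)=1$. If $tx\in K$ whenever $g(x)\neq0$, then $E(g)\ge\lambda_p(K)\,t^\alpha$.
\end{lem}
\begin{proof}
Apply \eqref{Morrey} to $g(\cdot/t)\in W^{1,p}_0(K)$ and use \eqref{Scaling}.
\end{proof}

\section{Convex domains}\label{Convex}
In this section $\Omega$ is bounded, open and convex, and $u_0,u_1$ are extremals. By Lemma \ref{NoZeros}, after multiplying by constants we may assume that they are nonnegative and that
$$
u_0(x_0)=\|u_0\|_\infty=1,\qquad u_1(x_1)=\|u_1\|_\infty=1
$$
for some $x_0,x_1\in\Omega$. Theorem \ref{mainThm} amounts to the identity $u_0\equiv u_1$. We will work with the translates
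$$
\Omega_0:=\Omega-x_0,\qquad\Omega_1:=\Omega-x_1,\qquad\Omega_{1/2}:=\Omega-\frac{x_0+x_1}{2},
$$
each of which is convex and contains the origin.

\begin{prop}\label{KeyProp}
$\lambda_p(\Omega_0\cap\Omega_1)\le\lambda_p(\Omega)$.
\end{prop}
\begin{proof}
Put $\lambda:=\lambda_p(\Omega)$ and $\Lambda:=\lambda_p(\Omega_0\cap\Omega_1)$, and fix integers $m\ge1$ and $N>2m$.

\par 1. Sort the $2N$ functions
\begin{equation}\label{List}
x\mapsto u_0(x_0+ix),\qquad x\mapsto u_1(x_1+ix)\qquad(i=1,\dots,N)
\end{equation}
to obtain $g_1\ge\dots\ge g_{2N}\ge0$. Then $g_k(0)=1$ for every $k$. Since $E(u_0)=E(u_1)=\lambda$, Lemma \ref{SortLem} and \eqref{Scaling} give
\begin{equation}\label{Total}
\sum_{k=1}^{2N}E(g_k)=2\lambda\sum_{i=1}^Ni^\alpha.
\end{equation}

\par 2. Suppose $g_k(x)>0$. Let $a$ and $b$ be the largest integers in $\{0,\dots,N\}$ for which
$$
x_0+ax\in\Omega\qquad\text{and}\qquad x_1+bx\in\Omega.
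$$
At most $a+b$ of the functions \eqref{List} are positive at $x$, so $a+b\ge k$. The midpoint of the two points above lies in $\Omega$, which means that $\frac{a+b}{2}x\in\Omega_{1/2}$. It follows that $\frac k2x\in\Omega_{1/2}$. Moreover, $a$ and $b$ are both at least $k-N$, so $(k-N)x\in\Omega_0\cap\Omega_1$ if $k>N$. Lemma \ref{DilateLem} now yields
\begin{align}
E(g_k)&\ge\lambda\,(k/2)^\alpha&&\text{for }1\le k\le2N,\label{First}\\
E(g_k)&\ge\Lambda\,(k-N)^\alpha&&\text{for }N<k\le2N.\label{Second}
\end{align}

\par 3. By \eqref{First}, $E(g_{2i})+E(g_{2i+1})\ge2\lambda i^\alpha$ for $i=1,\dots,N-m$. By \eqref{Second}, each of the last $2m-1$ functions $g_{2N-2m+2},\dots,g_{2N}$ has energy at least $\Lambda(N-2m)^\alpha$. We insert these bounds in \eqref{Total}, discard $E(g_1)$, and cancel the terms with $i\le N-m$. This leaves
$$
(2m-1)\Lambda(N-2m)^\alpha\le2\lambda\sum_{i=N-m+1}^Ni^\alpha\le2m\lambda N^\alpha.
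$$
Dividing by $N^\alpha$ and letting $N\to\infty$ gives $(2m-1)\Lambda\le2m\lambda$. As $m$ is arbitrary, $\Lambda\le\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
Since $\lambda_p(\Omega_0)=\lambda_p(\Omega_1)=\lambda_p(\Omega)$, Proposition \ref{KeyProp} and Corollary \ref{Strict} give
$$
\Omega_0=\Omega_0\cap\Omega_1=\Omega_1.
$$
A nonempty bounded set is not invariant under a nonzero translation, so $x_0=x_1$. Thus $(u_0+u_1)/2$ equals $1$ at $x_0$, and by \eqref{Morrey},
$$
E\left(\frac{u_0+u_1}{2}\right)\ge\lambda_p(\Omega)=\frac{E(u_0)+E(u_1)}{2}.
$$
As $E$ is strictly convex on $W^{1,p}_0(\Omega)$, we conclude that $u_0\equiv u_1$.
\end{proof}

The proof also shows that all positive extremals have one and the same maximum point $x_0$. The corollary now follows essentially as in \cite{HL}.

\begin{proof}[Proof of Corollary \ref{GreenCor}]
Let $\lambda:=\lambda_p(\Omega)$ and $w:=G(\cdot,y)$. Testing the equation with $w$ gives $w(y)=E(w)\ge\lambda\|w\|_\infty^p\ge\lambda w(y)^p$. Hence $\lambda G(y,y)^{p-1}\le1$. Equality forces $w$ to be an extremal with its maximum at $y$, and so $y=x_0$. Conversely, if $y=x_0$, testing with $u_0$ and using H\"older's inequality gives
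$$
1=\int_\Omega|Dw|^{p-2}Dw\cdot Du_0\,dx\le\left(\lambda G(x_0,x_0)^{p-1}\right)^{1/p}.
$$
So equality does hold at $x_0$.
\end{proof}

\section{Fractional extremals}\label{Fractional}
The proof above uses little about the particular form of $E$. To illustrate this, let $0<s<1$ with $sp>n$, and set
$$
E_s(f):=\int_{\R^n}\int_{\R^n}\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}\,dx\,dy.
$$
Consider the quotient $E_s(f)/\|f\|_\infty^p$ over nonzero continuous functions that vanish outside a bounded domain $\Omega$. For such functions, $E_s(f)^{1/p}$ controls the $C^{s-n/p}$ norm, by the fractional Poincar\'e and Morrey inequalities (see \cite[Theorem 8.2]{DPV} for the latter). The Arzel\`a--Ascoli theorem and Fatou's lemma then show that the quotient has a positive minimum.

\begin{prop}
If $\Omega$ is bounded, open and convex, any two minimizers of this quotient are proportional.
\end{prop}
\begin{proof}
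The energy $E_s$ is strictly convex and satisfies \eqref{Scaling} with $\alpha=sp-n$. Minimizers do not change sign, because $E_s(|u|)<E_s(u)$ when $u$ does. For real numbers $a,b,c,d$, the convexity of $|\cdot|^p$ gives
$$
|\max\{a,b\}-\max\{c,d\}|^p+|\min\{a,b\}-\min\{c,d\}|^p\le|a-c|^p+|b-d|^p.
$$
Hence \eqref{MaxMin}, Lemma \ref{SortLem} and \eqref{Total} hold with ``$\le$'', which is the direction used in Proposition \ref{KeyProp}.

It remains to check Corollary \ref{Strict} for convex domains. If $\Omega'\subsetneq\Omega$ are convex, there is a nonzero $\phi\ge0$ in $C_c^\infty(\Omega\setminus\overline{\Omega'})$. For a minimizer $u\ge0$ on $\Omega'$,
$$
\left.\frac{d}{dt}\right|_{t=0}E_s(u+t\phi)=-2p\int_{\R^n}\int_{\R^n}\frac{\phi(x)u(y)^{p-1}}{|x-y|^{n+sp}}\,dx\,dy<0,
$$
while $\|u+t\phi\|_\infty\ge\|u\|_\infty$. So the minimum for $\Omega$ is strictly smaller than the minimum for $\Omega'$. The proofs of Proposition \ref{KeyProp} and Theorem \ref{mainThm} now apply as written.
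\end{proof}

\end{document}
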